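\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}} \def\cB{{\mathcal B}} \def\cE{{\mathcal E}}
\def\cF{{\mathcal F}} \def\cI{{\mathcal I}} \def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}} \def\cL{{\mathcal L}} \def\cP{{\mathcal P}}
\def\cU{{\mathcal U}} \def\cV{{\mathcal V}} \def\cW{{\mathcal W}}
\def\Z{{\mathbb Z}} \def\E{{\mathbb E}} \def\PP{{\mathbb P}}
\def\sH{{\mathrm H}} \def\sI{{\mathrm I}}
\def\sS{{\mathsf S}} \def\sW{{\mathsf W}} \def\sX{{\mathsf X}}
\def\sY{{\mathsf Y}} \def\sZ{{\mathsf Z}}
\def\bS{{\mathbf S}} \def\bU{{\mathbf U}} \def\bW{{\mathbf W}}
\def\bX{{\mathbf X}} \def\bY{{\mathbf Y}}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title[Cancellations between Kloosterman sums]
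{Cancellations between Kloosterman sums modulo $p^k$ for every $k\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that bilinear sums of Kloosterman sums modulo $q=p^k$, with
arbitrary bounded weights and both variables of length $q^\lambda$, have
cancellation for every $\lambda>0$ and every $k\ge2$. The saving is a power
of $q$ once an arbitrarily small proportion of the values of one variable is
discarded. Liu, Shparlinski and Zhang needed $k$ to be large in terms of
$\lambda$. We also extend their power saving for arbitrary weights to all
$k>1/\lambda$, and their bound for sums over primes to all $k>2/\lambda$.
For fixed $p$ we reach lengths $\exp((\log q)^{2/3+o(1)})$ in both problems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Throughout the paper $q=p^k$, where $p$ is an odd prime and $k\ge 2$, and $a$
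is an integer coprime to $p$. With $e(x)=\exp(2\pi i x)$, the normalised
Kloosterman sums are
$$
\cK(n,a;q)=q^{-1/2}\sideset{}{^*}\sum_{b \bmod q}
e\left(\frac{nb+a\overline b}{q}\right).
$$
Here the star restricts the sum to invertible residues, and $\overline b$ is
the inverse of $b$. For complex weights $\cA=\{\alpha_m\}$ and
$\cB=\{\beta_n\}$ of absolute value at most $1$, put
$$
S_{a,q}(\cA,\cB;M,N)=\sum_{m\le M}\sum_{n\le N}\alpha_m\beta_n\cK(mn,a;q).
$$
Since $|\cK(n,a;q)|\le 2$, the trivial bound is $2MN$. The problem is to
improve on it with $M$ and $N$ as small as possible.

Such sums have been estimated for prime moduli in~\cite{BFKMM,KMS}, for
factorable moduli in~\cite{BM}, and for all moduli in~\cite{BP,MQW,Pas}.
These bounds need one of the variables to exceed a fixed power of the
modulus. For instance, that of Mili\'cevi\'c, Qin and Wu~\cite{MQW} is
nontrivial for $M=N\ge q^{10/21+\varepsilon}$. The same limitation applies to
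the closely related sums with modular square roots in~\cite{KSSZ}.

Much shorter ranges are accessible when $k$ is large. Building
on~\cite{LSZ1}, Liu, Shparlinski and Zhang~\cite[Theorems~1.1 and~1.3]{LSZ2}
proved that, for $q^\lambda<M,N,X<q$,
\begin{equation}\label{eq:LSZ}
S_{a,q}(\cA,\cB;M,N)\ll_\lambda MNq^{-c\lambda^3},\qquad
\sum_{\substack{\ell\le X\\ \ell\text{ prime}}}\cK(\ell,a;q)
\ll_\lambda Xq^{-c\lambda^3},
\end{equation}
provided that $k$ is large in terms of the fixed number $\lambda>0$. Their
proof of the first bound expands a square root in a $p$-adic Taylor series,
and requires $M,N\ge p^{3000/\lambda}$. When $M,N<p$, each residue class
modulo $p$ contains at most one value of each variable, so such an expansion
gives nothing.

Our main aim is to obtain cancellation with no condition relating $k$ to
$\lambda$, for example when $q=p^2$ and $M=N=p^{1/1000}$. We also
extend~\eqref{eq:LSZ} itself to a much wider range.

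\subsection{Main results}
The constants implied by $\ll$ and $O$ are absolute unless we indicate
otherwise. In particular, all bounds are uniform in $p$, $k$ and $a$. The
letter $c$ stands for a positive absolute constant which may change from line
to line, and $\ell$ is always a prime.

\begin{theorem}\label{thm:all k}
For every $0<\lambda<1$ there is $C=C(\lambda)>0$ with the following
property. Let $q=p^k$ with any $k\ge2$, let $q^\lambda\le M,N\le q$, and let
$0<\varepsilon\le1/2$. There is a set $\cE$ of at most $\varepsilon M$
integers, depending only on $\lambda$, $\varepsilon$, $q$ and $M$, such that
\begin{equation}\label{eq:power}
S_{a,q}(\cA,\cB;M,N)\ll_\lambda MNq^{-\tau},\qquad
\tau=\exp(-\varepsilon^{-C}),
\end{equation}
whenever $\alpha_m=0$ for all $m\in\cE$. For arbitrary weights we have
\begin{equation}\label{eq:loglog}
S_{a,q}(\cA,\cB;M,N)\ll_\lambda MN(\log\log q)^{-1/C}.
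\end{equation}
\end{theorem}

The set $\cE$ consists of integers with unusually few prime factors in a
certain range, see~\eqref{eq:E}. The following consequence applies, for
example, to $g=1$ and to the M\"obius function.

\begin{cor}\label{cor:mult}
Fix $0<\lambda<1$. As $q=p^k\to\infty$ with $k\ge 2$, we have
$$
\sum_{n\le X}g(n)\cK(n,a;q)=o(X)
$$
uniformly over $q^\lambda\le X\le q$ and multiplicative functions $g$ with
$|g|\le1$.
\end{cor}

No exceptional set is needed once one variable is somewhat longer than $p$.
Put
$$
\Delta_q(Z)=\exp\left(-\frac{(\log Z)^3}{(\log q)^2}\right),
$$
and note that $\Delta_q(Z)\ge 1/Z$ for $1\le Z\le q$.

\begin{theorem}\label{thm:uniform}
For $k\ge2$, $p\le M\le q$ and $N\ge1$ we have
$$
S_{a,q}(\cA,\cB;M,N)\ll MN\left(N^{-1/2}+\Delta_q(M/p)^c\right).
$$
\end{theorem}

\begin{theorem}\label{thm:primes}
For $p^2\le X\le q$ we have
$$
\sum_{\ell\le X}\cK(\ell,a;q)\ll X(\log X)^3\Delta_q(X/p^2)^c.
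$$
\end{theorem}

For lengths at least $q^\lambda$, these two theorems save a power of $q$ as
soon as $k>1/\lambda$ and $k>2/\lambda$, respectively. They
contain~\eqref{eq:LSZ} for $k\ge 3/\lambda$. They also allow $\lambda$ to
tend to zero. For fixed $p$, Theorem~\ref{thm:uniform} gives $o(MN)$ when
$N\to\infty$ and $\log M/(\log q)^{2/3}\to\infty$, while
Theorem~\ref{thm:primes} gives $o(\pi(X))$ when
$$
\log X\ge C_0(\log q)^{2/3}(\log\log q)^{1/3}
$$
with a large absolute constant $C_0$.

One expects a power saving for all weights and all $k\ge2$, and we do not
prove this when $\max\{M,N\}\le p$. The set $\cE$ contains the primes, so
Theorem~\ref{thm:all k} also does not extend Theorem~\ref{thm:primes} to
$X\le p^2$.

Theorems~\ref{thm:uniform} and~\ref{thm:primes} use the method of Postnikov,
Vinogradov and Korobov, much as Korolev~\cite{Kor} used it for incomplete
Kloosterman sums. An additional average over the residue classes modulo $p$
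lets us reach $M=p^{1+\varepsilon}$.

The proof of Theorem~\ref{thm:all k} is different. As in~\cite{Kar2,MR}, we
exploit the factorisation of a typical integer $m$, and as
in~\cite{Bou,BGK}, we study sets of large Fourier coefficients with the
Balog--Szemer\'edi--Gowers theorem. In general multilinear bounds a variable
of length $q^\eta$ contributes only $\eta$ towards the required total length,
which is far too little here. We show that the square root of a prime factor
of size $q^\eta$ contributes $\gg_\lambda 1/\log(1/\eta)$. The sum of these
amounts over the prime factors of a typical integer is unbounded. The main
tool is an entropy inequality, Lemma~\ref{lem:entropy}.

\section{Preliminaries}

\subsection{Evaluation of Kloosterman sums}
We write $\Z_Q$ for the residue ring modulo $Q$ and $\Z_Q^*$ for its group of
units. The following formula is classical, see~\cite[Equation~(12.39)]{IK}
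and~\cite[Section~2.1]{LSZ2}.

\begin{lemma}\label{lem:eval}
There is $\vartheta_q\in\{1,i\}$ such that for every integer $n$,
$$
\cK(n,a;q)=\vartheta_q\sum_{\substack{x\in\Z_q^*\\ x^2=an}}
\left(\frac xp\right)^k e\left(\frac{2x}{q}\right).
$$
\end{lemma}

\subsection{Short exponential sums with square roots}
Let $t\ge d\ge1$ and $Y\ge1$ be integers and let $r=dt$. For real
$\gamma_1,\dots,\gamma_d$ put
\begin{align*}
U&=Y^{-2}\sum_{y,z=1}^Y e\left(\gamma_1yz+\dots+\gamma_d(yz)^d\right),\\
W_j&=Y^{-2j}\sum_{|u|<rY^j}\min\{2rY^j,\|\gamma_ju\|^{-1}\}\le 4r^2,
\end{align*}
where $\|\cdot\|$ is the distance to the nearest integer. If $J_{r,d}(Y)$ is
Vinogradov's integral, then
\begin{align*}
|U|^{4r^2}&\le Y^{d(d+1)-4r}J_{r,d}(Y)^2\,W_1\cdots W_d,\\
J_{r,d}(Y)&\le r^{6r}(2d)^{4(d+1)r}\,Y^{2r-\frac12d(d+1)(1-(1-1/d)^t)},
\end{align*}
see~\cite[Chapter~VI]{Kar1} or~\cite[Lemma~4 and the proof of
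Theorem~1]{Kor}. Since $t\ge d$, these inequalities give
\begin{equation}\label{eq:Korobov}
|U|^{4r^2}\le \exp(O(r^2))\,Y^{2d^2\exp(-t/d)}\,W_1\cdots W_d .
\end{equation}

\begin{lemma}\label{lem:roots}
Let $Q\ge p^2$ be a power of $p$, let $p\nmid bh$, and let $\psi$ be a
function of period $p$ with $|\psi|\le1$. If $p\le M\le Q^2$ and $\cI$ is an
interval of length at most $M$, then
$$
\sum_{m\in\cI}\ \sum_{\substack{x\in\Z_Q^*\\x^2=bm}}\psi(x)e(hx/Q)
\ll M\Delta_Q(M/p)^c.
$$
\end{lemma}

\begin{proof}
Put $Y=\lfloor (M/p)^{1/200}\rfloor\le Q^{1/100}$. We may assume that
\begin{equation}\label{eq:Y large}
(\log Y)^3\ge (\log Q)^2,
\end{equation}
as otherwise the bound is trivial. It is then enough to obtain the bound
$O(M\Delta_Q(Y)^c)$. Let $P$ be the least power of $p$ with $P\ge Y$, and
define $d$ and $\theta\in(0,1]$ by
$$
P^d<Q\le P^{d+1}\mand Y=P^\theta.
$$
Either $P=p$, or $P<Y^2$, and in the latter case $\theta>1/2$ and $d\ge49$.
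In both cases $d\ge1$.

The numbers $\binom{1/2}{j}$ are $p$-adic integers. Hence, for $p\nmid m$ and
any integer $w$, the map
$$
x\longmapsto x\sum_{j=0}^d\binom{1/2}{j}(P\overline m w)^j
$$
is a bijection from the square roots of $bm$ in $\Z_Q$ to those of
$b(m+Pw)$, and it preserves $x$ modulo $p$. We shift $m$ by $Pyz$ and average
over $1\le y,z\le Y$. The error is $O(PY^2)=O(M/Y)$, which is acceptable.
Since $\theta/d\ge\log Y/\log Q$, it remains to show that
\begin{equation}\label{eq:goal}
\sum_{(m,x)}|U|\ll MY^{-c\theta^2/d^2}.
\end{equation}
Here $(m,x)$ runs over the $O(M)$ pairs in the original sum, and $U$ has the
coefficients
$$
\gamma_j=h\binom{1/2}{j}b^jx^{1-2j}P^j\big/Q,
$$
with numerators computed in $\Z_Q$. We have
$\binom{1/2}{j}=\pm4^{-j}(2j-1)^{-1}\binom{2j}{j}$, and every prime power
dividing $\binom{2j}j$ is at most $2j$. So the reduced denominator $Q_j$ of
$\gamma_j$ satisfies
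$$
Q/(2jP^j)\le Q_j\le Q/P^j .
$$

Suppose first that $\theta d\ge8$. For $j=d-i$ with $1\le i\le\theta d/4$,
$$
P^i/(2d)\le Q_j\le P^{i+1}\le Y^{d/2}\le Y^j .
$$
Splitting the sum in $W_j$ into periods, we get
$$
W_j\ll r^2Q_j^{-1}\log(2Q_j)\ll r^3P^{-i/2}.
$$
With the trivial bound for the other $W_j$, this gives
$W_1\cdots W_d\le\exp(O(r^2))Y^{-\theta d^2/128}$. We take
$t=\lceil d\log(512/\theta)\rceil$ in~\eqref{eq:Korobov} and obtain
$U\ll Y^{-\theta/(1024t^2)}$. As $t^2\ll d^2/\theta$, this
proves~\eqref{eq:goal}.

Suppose now that $\theta d<8$. Then $P=p$, $Q=p^{d+1}$ and $Y^d<p^8$.
By~\eqref{eq:Y large} we have $\log p\ge\log Y\ge (d+1)^2$, so $p>2d$. Thus
$\gamma_d=gx^{1-2d}/p$ with a fixed $g$ coprime to $p$, and each fraction
$v/p$, $1\le v<p$, occurs as $\gamma_d$ modulo $1$ for $O(dM/p)$ pairs
$(m,x)$. In $W_d$ we bound the terms with $p\mid u$ trivially. In the other
terms we bound the minimum by the geometric mean and sum over $v$. This yields
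$$
\sum_{(m,x)}W_d\ll dr^2M\left(p^{-1}+Y^{-d/2}\right)\ll r^3MY^{-d/8}.
$$
We take $t=\lceil d\log(32d)\rceil$. Then~\eqref{eq:Korobov} and H\"older's
inequality give
$$
\sum_{(m,x)}|U|\ll MY^{-1/(64dt^2)}.
$$
As $dt^2\ll d^4\ll d^2/\theta^2$, we again have~\eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:types}
Let $p\le M\le q$. For any integer $n$ and any interval $\cI$ of length at
most $M$,
\begin{equation}\label{eq:type I}
\sum_{m\in\cI}\cK(mn,a;q)\ll M\Delta_q(M/p)^c .
\end{equation}
For any $N,X\ge1$ and any complex vectors $\alpha=(\alpha_m)_{m\le M}$ and
$\beta=(\beta_n)_{n\le N}$,
\begin{equation}\label{eq:type II}
\begin{split}
\sum_{\substack{m\le M,\ n\le N\\ mn\le X}}&\alpha_m\beta_n\cK(mn,a;q)\\
&\ll\|\alpha\|_2\|\beta\|_2(MN)^{1/2}\left(N^{-1/2}+\Delta_q(M/p)^c\right).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The bound~\eqref{eq:type I} follows at once from Lemmas~\ref{lem:eval}
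and~\ref{lem:roots}. By the Cauchy inequality, the squared absolute value of
the sum in~\eqref{eq:type II} is at most
$$
\|\alpha\|_2^2\sum_{n_1,n_2\le N}|\beta_{n_1}|^2
\biggl|\sum_{m\le\min\{M,X/n_1,X/n_2\}}\cK(mn_1,a;q)\cK(mn_2,a;q)\biggr| .
$$
For each $n_1$ there are at most $Nq^{-1/2}+1$ values
$n_2\equiv n_1\bmod p^{\lceil k/2\rceil}$, and for these we bound the inner
sum by $4M$.

For the other pairs, the inner sum vanishes unless $p\nmid n_1$ and
$n_2=u^2n_1$ for some $u\in\Z_q^*$. In that case
$$
\cK(mn_1,a;q)\cK(mn_2,a;q)=\vartheta_q^2\sum_{\pm}
\left(\frac{\pm u}p\right)^k\sum_{\substack{x\in\Z_q^*\\x^2=an_1m}}
e\left(\frac{2(1\pm u)x}{q}\right).
$$
Since $p^{\lceil k/2\rceil}\nmid 1-u^2$, each fraction $2(1\pm u)/q$ has
reduced denominator $Q\ge p^{\lfloor k/2\rfloor+1}$. So $Q\ge p^2$ and
$Q^2\ge M$. The square roots of a unit modulo $q$ correspond bijectively to
those modulo $Q$. Hence Lemma~\ref{lem:roots} bounds the inner sum by
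$O(M\Delta_q(M/p)^c)$, and~\eqref{eq:type II} follows.
\end{proof}

\subsection{An entropy inequality}
All random variables take finitely many values. We write $\sH$ for Shannon
entropy and $\sI$ for mutual information.

The next lemma combines the minimal growth argument of Petridis~\cite{Pet},
which Lecouvey~\cite{Lec} adapted to dimensions of subspaces of algebras, with
the fibring inequality used by Gowers, Green, Manners and Tao~\cite{GGMT}. A
related use of fibring to control iterated sums appears in~\cite{Rag}. The
important point is that the coefficient of $E$ depends only on the degree of
the monomials, and not on their number.

\begin{lemma}\label{lem:entropy}
Let $\sX_1,\dots,\sX_R$, $R\ge2$, be independent copies of a random variable
$\sX$ in $\Z_Q$, let $y_1,\dots,y_R\in\Z_Q^*$, and put
$$
E=\sH(y_1\sX_1+\dots+y_R\sX_R)-\sH(\sX).
$$
Take $\nu+1$ distinct monomials of degree $n$ in $R$ variables, each but the
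first involving at least $t$ variables. Let $\theta_0,\dots,\theta_\nu$ be
their values at $(y_1,\dots,y_R)$, and let $\theta=\theta_1+\dots+\theta_\nu$.
Then
$$
\sH(\theta_0\sX_1+\theta\sX_2)\le\sH(\sX)+4nE+\frac{\nu\log Q}{t!}.
$$
\end{lemma}

\begin{proof}
A \emph{pair} $\bY=(\sY\mid\sW)$ is the joint law of a random variable $\sY$
in $\Z_Q$ and an arbitrary random variable $\sW$. We put
$\sH(\bY)=\sH(\sY\mid\sW)$ and $u\bY=(u\sY\mid\sW)$ for $u\in\Z_Q$. Sums of
pairs are always formed from independent copies:
$$
(\sY_1\mid\sW_1)+(\sY_2\mid\sW_2)=(\sY_1+\sY_2\mid\sW_1,\sW_2).
$$
Adding a pair never decreases $\sH$. Define
$$
T\bY=y_1\bY+\dots+y_R\bY\mand
\varphi(\bY)=\sH(T\bY)-(1+1/n)\sH(\bY).
$$
Clearly $\varphi(u\bY)=\varphi(\bY)$ for every unit $u$.

Let $\bX=(\sX\mid\sZ)$ and $\bY=(\sY\mid\sW)$ be independent, and put
$\bX'=(\sX\mid\sZ,\sW,\sX+\sY)$. The chain rule gives
\begin{align*}
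\sH(\bX+\bY)+\sH(\bX')&=\sH(\bX)+\sH(\bY),\\
\sH(T(\bX+\bY))+\sH(T\bX')&\le\sH(T\bX)+\sH(T\bY).
\end{align*}
The second line is the first line for $T\bX$ and $T\bY$, except that $T\bX'$
is conditioned on all the sums $\sX_j+\sY_j$ rather than only on
$\sum_j y_j(\sX_j+\sY_j)$. This can only lower the entropy. Therefore
\begin{equation}\label{eq:fibring}
\varphi(\bX+\bY)\le\varphi(\bY)+\varphi(\bX)-\varphi(\bX').
\end{equation}

Let $\epsilon>0$. Among all pairs whose first component has the law of $\sX$,
choose $\bU=(\sX\mid\sZ)$ with $\varphi(\bU)$ within $\epsilon$ of the
infimum. Comparison with a constant $\sZ$ gives
$\varphi(\bU)\le E-\sH(\sX)/n+\epsilon$. By~\eqref{eq:fibring} we also have
$\varphi(u\bU+\bY)\le\varphi(\bY)+\epsilon$ for all pairs $\bY$ and units
$u$. Since $T^j\bU$ is a sum of $R^j$ unit multiples of $\bU$, it follows that
$$
\varphi(T^j\bU)\le E'-\sH(\sX)/n\quad(0\le j\le n),\qquad E'=E+R^n\epsilon .
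$$
For $d_j=\sH(T^j\bU)-\sH(\sX)$ this reads $d_{j+1}\le(1+1/n)d_j+E'$. Using
$d_0\le0$ and $d_0\le d_1$, respectively, we deduce
\begin{equation}\label{eq:dn}
d_n\le 2nE'\mand \sI(\sX;\sZ)=-d_0\le nE'.
\end{equation}

Let $\bS$ be the sum of $t!$ copies of $\bU$, and put
$\bW=\theta_0\bU+\theta_1\bS+\dots+\theta_\nu\bS$. Each of the last $\nu$
monomials occurs at least $t!$ times in the expansion of $T^n$. So $\bW$ is a
subsum of $T^n\bU$, and
\begin{equation}\label{eq:W}
\sH(\bW)\le\sH(\sX)+2nE'.
\end{equation}
Write the first component of $\bW+\theta\bU$ as
$\theta_0\sX'+\sum_{j=1}^\nu\theta_j(\sS_j+\sX)$, and let $\sZ^*$ be the
collection of all its conditioning variables. Given $\sZ^*$, the variables
$\sX,\sX',\sS_1,\dots,\sS_\nu$ are independent. By the data processing
inequality and subadditivity,
\begin{align*}
\sH(\bW+\theta\bU)-\sH(\bW)
&=\sI\Bigl(\sX;\ \theta_0\sX'+\sum_{j=1}^\nu\theta_j(\sS_j+\sX)
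\Bigm|\sZ^*\Bigr)\\
&\le\sum_{j=1}^\nu\sI(\sX;\sS_j+\sX\mid\sZ^*).
\end{align*}
Each $\sS_j+\sX$ has $t!+1$ conditionally independent summands. Their
conditional mutual informations with the sum are equal by symmetry, and by
independence they add up to at most $\log Q$. Hence
\begin{equation}\label{eq:theta}
\sH(\theta_0\bU+\theta\bU)\le\sH(\bW+\theta\bU)
\le\sH(\bW)+\frac{\nu\log Q}{t!}.
\end{equation}
Finally, removing the conditioning from $\theta_0\bU+\theta\bU$ raises the
entropy by at most $2\sI(\sX;\sZ)$. We combine this
with~\eqref{eq:dn}--\eqref{eq:theta} and let $\epsilon\to0$.
\end{proof}

\subsection{Sums of dilates by square roots of primes}
In this subsection and the next, $k$ and $0<\kappa<1$ are fixed, implied
constants may depend on them, and $s$ is an integer which is sufficiently
large in terms of $k$ and $\kappa$. We put $R=3^s$.

By an \emph{$(s,\delta)$-root} we mean a random variable $\sY=\rho(\ell)$ of
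the following kind. The prime $\ell$ is uniformly distributed on a set of
primes $\cL\subseteq[1,L]$, where
$$
L\ge q^{2^{-s}}\mand \#\cL\ge Lq^{-\delta},
$$
and $\rho\colon\cL\to\Z_q^*$ satisfies $\rho(\ell)^2=b\ell$ for some
$b\in\Z_q^*$ independent of $\ell$.

\begin{lemma}\label{lem:dilates}
Let $\delta\le4^{-s}$ and $q^\delta\ge s^3$, and let $\sY_1,\dots,\sY_R$ be
independent copies of an $(s,\delta)$-root. Let $Q>1$ divide $q$. Suppose that
a nonempty set $\cV\subseteq\Z_Q$ has at most $Qq^{-\kappa}$ elements, and at
most $q^{-\kappa}\#\cV$ elements in each class modulo $p$. Then, with
probability at least $1-q^{-1/R}$,
\begin{equation}\label{eq:growth}
\#(\sY_1\cV+\dots+\sY_R\cV)\ge q^{\kappa/(100s)}\,\#\cV .
\end{equation}
\end{lemma}

\begin{proof}
Write $\sY_j=\rho(\ell_j)$ and $t=3s+2$. For $1\le j\le s$ put
$b_j=\ell_{2j-1}\ell_{2j}$ and $z_j=\overline b\,\sY_{2j-1}\sY_{2j}$, so that
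$z_j^2=b_j$ in $\Z_q$. Since $2s+t2^s\le R$, we can choose disjoint sets
$\cJ_\omega\subseteq\{2s+1,\dots,R\}$ with $\#\cJ_\omega=t-\#\omega$, one for
each $\omega\subseteq\{1,\dots,s\}$. Define
$$
u_\omega=\prod_{j\in\cJ_\omega}\ell_j,\qquad \theta_0=\sY_1^{2t},
$$
and
$$
\theta=b^t\sum_\omega u_\omega\prod_{j\in\omega}z_j
=\sum_\omega\ \prod_{j\in\cJ_\omega}\sY_j^2
\prod_{j\in\omega}\sY_{2j-1}\sY_{2j}.
$$
Thus $\theta$ is a sum of $2^s$ distinct monomials of degree $2t$, each
involving at least $t$ variables.

We fix distinct values of $\ell_1,\dots,\ell_{2s}$, which excludes an event
of probability at most $2s^2/\#\cL\le q^{2\delta-2^{-s}}$. We claim that for
every $Q'\mid q$ and every $w$,
\begin{equation}\label{eq:spread}
\PP(\theta\equiv w\bmod Q')\le q^{2R\delta}/Q'.
\end{equation}

The integral domain $\Z[\sqrt{b_1},\dots,\sqrt{b_s}]$ has the $\Z$-basis
$e_\omega=\prod_{j\in\omega}\sqrt{b_j}$. Sending $\sqrt{b_j}$ to $z_j$ defines
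a ring homomorphism onto $\Z_{Q'}$, whose kernel $\mathfrak a$ is an ideal of
index $Q'$. More than $q$ elements have all their coordinates in $[0,L]$, so
$\mathfrak a$ contains some $\gamma\ne0$ with coordinates bounded by $L$. The
elements $\gamma e_\omega\in\mathfrak a$ are linearly independent and have
coordinates bounded by $L^{2s+1}$. Hence each class modulo $\mathfrak a$ has a
representative with coordinates bounded by $2^{s-1}L^{2s+1}$.

Take the points of one class in the box $\prod_\omega[1,L^{t-\#\omega}]$ and
translate them by these $Q'$ representatives. The translates are disjoint.
Since $t-\#\omega\ge2s+2$ and $L\ge2^s$, they lie in a box with at most
$\prod_\omega (2L^{t-\#\omega})$ integer points. So each class has at most
$\prod_\omega (2L^{t-\#\omega})/Q'$ points in the original box. The integers
$u_\omega$ are independent, and $u_\omega$ takes any value with probability at
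most $(t/\#\cL)^{t-\#\omega}$. The probability in~\eqref{eq:spread} is
therefore at most $(2tq^\delta)^R/Q'$, which proves the claim.

Let $v_1,\dots,v_4$ be independent and uniform on $\cV$. For given $\theta$,
let $\Pi(\theta)$ be the probability that
$\theta(v_1-v_2)=\theta_0(v_3-v_4)$ in $\Z_Q$. If $\gcd(v_1-v_2,Q)=p^j$, this
equation requires $p^j\mid v_3-v_4$ and determines $\theta$ modulo $Q/p^j$.
The probability $\pi_j=\PP(v_1\equiv v_2\bmod p^j)$ is at most
$Q/(p^j\#\cV)$, and at most $q^{-\kappa}$ when $j\ge1$.
So~\eqref{eq:spread} gives
$$
\E\,\Pi(\theta)\le q^{2R\delta}\sum_{p^j\mid Q}\frac{\pi_j^2p^j}{Q}
\le q^{2R\delta}\left(\frac1Q+\frac{kq^{-\kappa}}{\#\cV}\right)
\le\frac{q^{-3\kappa/4}}{\#\cV}.
$$
Outside an event of probability at most $q^{-\kappa/4}$ we thus have
$\Pi(\theta)\le q^{-\kappa/2}/\#\cV$. For each such $\theta$, Jensen's
inequality gives
$$
\sH(\theta_0v_1+\theta v_2)\ge-\log\Pi(\theta)
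\ge\log\#\cV+\frac\kappa2\log q .
$$
Now Lemma~\ref{lem:entropy}, with $\sX$ uniform on $\cV$, shows that
$$
\frac\kappa2\log q\le 8t\log\frac{\#(\sY_1\cV+\dots+\sY_R\cV)}{\#\cV}
+\frac{2^s\log q}{t!}.
$$
For large $s$ this implies~\eqref{eq:growth}. The two excluded events have
total probability at most $q^{2\delta-2^{-s}}+q^{-\kappa/4}\le q^{-1/R}$.
\end{proof}

\subsection{Large Fourier coefficients}
We use the Balog--Szemer\'edi--Gowers theorem in the following form,
see~\cite[Section~2.5]{TV}.

\begin{lemma}\label{lem:BSG}
Let $\Gamma$ be a finite subset of an abelian group and let $K\ge2$. If
$\xi_1-\xi_2=\xi_3-\xi_4$ has at least $(\#\Gamma)^3/K$ solutions in $\Gamma$,
then some $\cV\subseteq\Gamma$ satisfies $\#\cV\ge K^{-O(1)}\#\Gamma$ and
$\#(\cV+\cV)\le K^{O(1)}\#\cV$.
\end{lemma}

For a random variable $\sX$ in $\Z_q^*$, $\delta>0$ and $0\le i\le k$, put
$$
\Gamma_i(\sX,\delta)=\{\xi\in\Z_{p^i}:~|\E\,e(\xi\sX/p^i)|\ge q^{-\delta}\},
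\qquad f_i(\sX,\delta)=\frac{\log\#\Gamma_i(\sX,\delta)}{\log q},
$$
and let $F=f_1+\dots+f_k$. Then $f_0=0$, $0\le F\le k$, and each $f_i$ is
nondecreasing in $\delta$.

\begin{lemma}\label{lem:shrink}
Let $0<\delta\le1$ and $\delta'=\delta\exp(-10^s)$, and suppose that
$q^{\delta'}\ge s^3$. Let $\sX$ be a random variable in $\Z_q^*$ which lies in
each class modulo $p$ with probability at most $q^{-2\kappa}$, and let $\sY$
be an independent $(s,\delta')$-root. If $f_k(\sX\sY,\delta')\ge2k\kappa$,
then
$$
F(\sX\sY,\delta')\le F(\sX,\delta)-\frac{\kappa}{200s}.
$$
\end{lemma}

\begin{proof}
Put $\sZ=\sX\sY$. One of the numbers $\sigma=3^j\delta'$, $0\le j<R^2$,
satisfies $F(\sZ,3\sigma)\le F(\sZ,\sigma)+k/R^2$. Then
\begin{equation}\label{eq:stable}
f_i(\sZ,3\sigma)\le f_i(\sZ,\sigma)+k/R^2\qquad(0\le i\le k).
\end{equation}
Also $\sigma\le\delta/R^3$ and $q^\sigma\ge4$. By the hypothesis on $f_k$,
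there is $i\ge1$ with
\begin{equation}\label{eq:jump}
f_i(\sZ,\sigma)\ge f_{i-1}(\sZ,\sigma)+2\kappa .
\end{equation}
Put $Q=p^i$ and $\Gamma=\Gamma_i(\sZ,\sigma)$.

We first find a subset of $\Gamma$ to which Lemma~\ref{lem:dilates} applies.
For any $\cW\subseteq\Gamma$, the Cauchy inequality gives
$$
q^{-2\sigma}(\#\cW)^2\le\Bigl(\sum_{\xi\in\cW}|\E\,e(\xi\sZ/Q)|\Bigr)^2
\le\sum_{\xi,\xi'\in\cW}|\E\,e((\xi-\xi')\sZ/Q)|.
$$
So at least $q^{-3\sigma}(\#\cW)^2$ pairs have
$\xi-\xi'\in\Gamma_i(\sZ,3\sigma)$. The multiples of $p$ in
$\Gamma_i(\sZ,3\sigma)$ correspond to the elements of
$\Gamma_{i-1}(\sZ,3\sigma)$. Hence, if $\cW$ lies in one class modulo $p$,
then~\eqref{eq:stable} and~\eqref{eq:jump} give
\begin{equation}\label{eq:class}
\#\cW\le q^{3\sigma}\#\Gamma_{i-1}(\sZ,3\sigma)
\le q^{-2\kappa+O(1/R^2)}\#\Gamma .
\end{equation}
Taking $\cW=\Gamma$ instead, we see that $\xi_1-\xi_2=\xi_3-\xi_4$ has at
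least $q^{-6\sigma}(\#\Gamma)^4/\#\Gamma_i(\sZ,3\sigma)$ solutions in
$\Gamma$. By~\eqref{eq:stable} and Lemma~\ref{lem:BSG}, there is
$\cV\subseteq\Gamma$ with
\begin{equation}\label{eq:V}
\#\cV\ge \#\Gamma/K,\qquad \#(\cV+\cV)\le K\#\cV,\qquad K=q^{O(1/R^2)}.
\end{equation}
Keeping a quarter of $\cV$, we may assume that the numbers $\E\,e(v\sZ/Q)$,
$v\in\cV$, lie in one quadrant. Like $\sX$, the variable $\sZ$ takes each
value modulo $Q$ with probability at most $q^{-2\kappa}$, so Parseval's
identity gives $\#\Gamma\le Qq^{2\sigma-2\kappa}\le Qq^{-\kappa}$. Together
with~\eqref{eq:class} and~\eqref{eq:V}, this shows that $\cV$ satisfies the
conditions of Lemma~\ref{lem:dilates}.

Next let
$$
G(w)=\Bigl|\frac1{\#\cV}\sum_{v\in\cV}e(vw/Q)\Bigr|^2\in[0,1].
$$
The quadrant condition gives $\E\,G(\sX\sY)\ge q^{-2\sigma}/2\ge q^{-4\sigma}$.
By H\"older's inequality in $\sX$,
$$
\E\prod_{j=1}^RG(\sX\sY_j)\ge q^{-4R\sigma}\ge q^{-5R\sigma}+q^{-1/R}.
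$$
By Lemma~\ref{lem:dilates}, we can therefore fix values $y_1,\dots,y_R$ of
$\sY_1,\dots,\sY_R$ for which~\eqref{eq:growth} holds and
$\E\prod_jG(\sX y_j)\ge q^{-5R\sigma}$. The last expectation equals
$\E\,e(\sW\sX/Q)$, where $\sW=\sum_jy_j(v_j-v_j')$ with all $v_j,v_j'$
independent and uniform on $\cV$. Hence
\begin{equation}\label{eq:hit}
\PP(\sW\in\Gamma_i(\sX,\delta))\ge q^{-5R\sigma}-q^{-\delta}\ge q^{-6R\sigma}.
\end{equation}

Let $\cF\subseteq\cV^R$ be a largest fibre of the map
$(v_j)\mapsto\sum_jy_jv_j$. The set $\cF+\cV^R$ lies in $(\cV+\cV)^R$ and has
at least $\#\cF\cdot\#(\sum_jy_j\cV)$ elements. So $\sW$ takes each value with
probability at most
$$
\frac{\#\cF}{(\#\cV)^R}\le\frac{K^R}{\#(y_1\cV+\dots+y_R\cV)} .
$$
Combining this with~\eqref{eq:growth}, \eqref{eq:V} and~\eqref{eq:hit}, we
obtain
$$
f_i(\sZ,\sigma)\le f_i(\sX,\delta)-\frac{\kappa}{100s}+O(1/R).
$$

Finally let $j\ne i$. If $\xi\in\Gamma_j(\sZ,\sigma)$, then
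$\xi\sY\in\Gamma_j(\sX,\delta)$ with probability at least
$q^{-\sigma}-q^{-\delta}\ge q^{-2\sigma}$. Summing over $\xi$ gives
$f_j(\sZ,\sigma)\le f_j(\sX,\delta)+2\sigma$. We add these inequalities and
use $F(\sZ,\delta')\le F(\sZ,\sigma)$. Since $R=3^s$, the result follows.
\end{proof}

\subsection{Vaughan's identity}
Let $\Lambda$ be the von Mangoldt function. We need the following standard
consequence of Vaughan's identity, see~\cite[Chapter~24]{Dav}.

\begin{lemma}\label{lem:Vaughan}
If $|f|\le2$ and $2\le V\le X^{1/2}$, then
\begin{align*}
\sum_{n\le X}\Lambda(n)f(n)\ll V&+\log X\sum_{v\le V^2}\max_{w\ge1}
\biggl|\sum_{w\le m\le X/v}f(mv)\biggr|\\
&+\biggl|\sum_{\substack{uv\le X\\u,v>V}}\Lambda(u)c_vf(uv)\biggr|,
\end{align*}
where $|c_v|$ is at most the number of divisors of $v$.
\end{lemma}

\section{Proof of main results}

\subsection{Proof of Theorem~\ref{thm:all k}}
In this proof all constants may depend on $\lambda$. It is enough to
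prove~\eqref{eq:power}. Indeed, \eqref{eq:loglog} then follows for large $q$
on taking $\varepsilon^{-C}=\frac12\log\log q$ and estimating the terms with
$m\in\cE$ trivially.

If $p\le q^{\lambda/2}$, then~\eqref{eq:type II} gives the bound
$O(MNq^{-c\lambda^3})$, and we can take $\cE=\emptyset$. So assume that
$p>q^{\lambda/2}$, that is, $k<2/\lambda$. With a large constant $C_1$, put
$$
\kappa=\frac{\lambda^2}8,\qquad B=\frac{201k}{\kappa},\qquad
A=\lceil C_1\log(1/\varepsilon)\rceil,
$$
and
$$
J=A\lceil\exp(4B+4)\rceil,\qquad \eta=\exp(-11^J).
$$
We choose $C$ so large that $\tau\le\eta^2$. We may also assume that $q^\tau$
exceeds a large constant, as otherwise~\eqref{eq:power} is trivial with
$\cE=\emptyset$. Then $\log q\ge\eta^{-2}$, and so
\begin{equation}\label{eq:q large}
q^\eta\ge\exp\bigl(\sqrt{\log q}\bigr)\mand J\le\log\log\log q .
\end{equation}

For an integer $A\le s\le J$, we say that a prime $\ell$ has \emph{level} $s$
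if $q^{2^{-s}}<\ell\le q^{2^{1-s}}$, and then we put $w(\ell)=1/s$. All these
primes are less than $\min\{p,M\}$. For the other primes put $w(\ell)=0$.
Define
\begin{equation}\label{eq:E}
w(m)=\sum_{\ell\mid m}w(\ell)\mand \cE=\{m\le M:~w(m)<B\}.
\end{equation}

Every multiplicative function $0\le g\le1$ satisfies
$$
\sum_{m\le M}g(m)\ll
M\exp\Bigl(-\sum_{\ell\le M}\frac{1-g(\ell)}{\ell}\Bigr),
$$
see~\cite[Corollary~2.15]{MV}. We take $g(m)=\exp(-Aw(m))$. For a prime of
level $s$ we have $1-g(\ell)\ge A/(2s)$. By Mertens' theorem
and~\eqref{eq:q large}, the reciprocals of the primes of each level add up to
at least $1/2$. Hence
$$
\#\cE\ll M\exp\Bigl(AB-\frac A4\sum_{s=A}^J\frac1s\Bigr)\le M\exp(-A),
$$
and $\#\cE\le\varepsilon M$ if $C_1$ is large.

Every $m\le M$ outside $\cE$ can be written as $m=u\ell_1\cdots\ell_r$, where
the primes $\ell_j$ have levels $s_j$ with
\begin{equation}\label{eq:levels}
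B\le \frac1{s_1}+\dots+\frac1{s_r}\le B+1 .
\end{equation}
In particular $r\le(B+1)J$. As $A$ is large, any product of $r$ primes of
level at least $A$ is at most $q^{r2^{1-A}}\le q^{\lambda/2}$.

We sort each $\ell_j$ into one of $O(\log q)$ sets $\cL_j$, according to its
level, its Legendre symbol modulo $p$, and the dyadic interval $(L_j/2,L_j]$
which contains it. Then
$$
u\le U=\frac{2^rM}{L_1\cdots L_r}\mand U\ge q^{\lambda/2}.
$$
Multiples of $p$ contribute nothing, so we sort $u$ into one of two sets
$\cU\subseteq[1,U]$ according to its Legendre symbol. Thus
$|S_{a,q}(\cA,\cB;M,N)|$ is at most the total of $(\log q)^{O(J)}$ sums
$$
\Sigma=\sum_{u\in\cU}\ \sum_{\ell_1\in\cL_1}\cdots\sum_{\ell_r\in\cL_r}
\biggl|\sum_{n\le N}\beta_n\cK(u\ell_1\cdots\ell_rn,a;q)\biggr|.
$$
By~\eqref{eq:q large} we have $2^r(\log q)^{O(J)}\ll q^{\eta/4}$. Since
$\tau\le\eta/4$, it suffices to show that
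\begin{equation}\label{eq:Sigma}
\Sigma\ll 2^rMNq^{-\eta/2}.
\end{equation}
This is trivial unless $\#\cU\ge Uq^{-\eta}$ and $\#\cL_j\ge L_jq^{-\eta}$ for
every $j$, which we now assume.

Let $u,\ell_1,\dots,\ell_r$ be independent and uniform on their sets. The
Legendre symbol is constant on each set. So by Hensel's lemma there are fixed
units $b_0,\dots,b_r\in\Z_q^*$, a function $\sX_0$ of $u$, and functions
$\sY_j$ of $\ell_j$, such that $\sX_0^2=b_0u$ and $\sY_j^2=b_j\ell_j$ in
$\Z_q$. Put
$$
\sX_j=\sX_0\sY_1\cdots\sY_j,\qquad \delta_0=1,\qquad
\delta_j=\delta_{j-1}\exp(-10^{s_j}).
$$
Then $\delta_j\ge\exp(-r10^J)\ge\eta$. Hence $\sY_j$ is an
$(s_j,\delta_j)$-root, and $q^{\delta_j}\ge s_j^3$ by~\eqref{eq:q large}. The
variable $\sX_0$, and therefore every $\sX_j$, lies in each class modulo $p$
with probability at most
$$
\frac{U/p+1}{\#\cU}\le2q^{\eta-\lambda/2}\le q^{-2\kappa}.
$$
If $f_k(\sX_j,\delta_j)\ge2k\kappa$ held for all $1\le j\le r$, then
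Lemma~\ref{lem:shrink} and~\eqref{eq:levels} would give
$F(\sX_r,\delta_r)\le k-\kappa B/200<0$, which is impossible. So for some $j$,
\begin{equation}\label{eq:few}
\#\Gamma_k(\sX_j,\delta_j)\le q^{2k\kappa}\le q^{\lambda/2}.
\end{equation}

Let $\Xi$ be the set of $\xi\in\Z_q^*$ such that $b_0\cdots b_r\xi^2=an$ for
some $n\le N$. This $n$ is unique, and $\#\Xi\le2N$. The roots of
$x^2=au\ell_1\cdots\ell_rn$ in $\Z_q^*$ are the corresponding products
$\xi\sX_r$. By Lemma~\ref{lem:eval},
$$
\Sigma\le2^rM\,\E\,\biggl|\sum_{\xi\in\Xi}\widetilde\beta_\xi\,
e(2\xi\sX_r/q)\biggr|
$$
with fixed weights $|\widetilde\beta_\xi|\le1$. We condition on the value $y$
of $\sY_{j+1}\cdots\sY_r$. By~\eqref{eq:few}, the mean square of the last sum
is then at most
$$
\sum_{\xi,\xi'\in\Xi}\left|\E\,e\bigl(2y(\xi-\xi')\sX_j/q\bigr)\right|
\le2Nq^{\lambda/2}+4N^2q^{-\delta_j}\ll N^2q^{-\eta}.
$$
This proves~\eqref{eq:Sigma}, and with it the theorem. \qed

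\subsection{Proof of Corollary~\ref{cor:mult}}
We use the argument of Daboussi and K\'atai~\cite{Kat}. Fix
$0<\varepsilon\le1/2$. Let $\cP$ be the set of primes in
$(q^\eta,q^{\lambda/3}]$, where $\eta>0$ is fixed and so small that
$H=\sum_{\ell\in\cP}1/\ell\ge\varepsilon^{-2}$ for large $q$. The
Tur\'an--Kubilius inequality gives
$$
\sum_{n\le X}\bigl|\#\{\ell\in\cP:~\ell\mid n\}-H\bigr|\ll XH^{1/2}.
$$
Since $g(\ell m)=g(\ell)g(m)$ unless $\ell\mid m$, our sum equals
$$
\frac1H\sum_{\ell\in\cP}\ \sum_{m\le X/\ell}g(\ell)g(m)\cK(\ell m,a;q)
+O(\varepsilon X+Xq^{-\eta}).
$$
We cover $\cP$ by $O(\varepsilon^{-1}\log q)$ disjoint intervals
$(N/(1+\varepsilon),N]$ with $q^\eta\le N\le q^{\lambda/3}$. In each of them
we replace the range of $m$ by $m\le X/N$, and we remove the set $\cE$ given
by Theorem~\ref{thm:all k} with $\eta$ in place of $\lambda$. This costs
$O(\varepsilon X/\ell)$ for each $\ell$. By~\eqref{eq:power}, what remains is
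$O_\eta(Xq^{-\tau})$ for each interval. The sum is therefore
$O(\varepsilon X)$ for large $q$, and $\varepsilon$ is arbitrary. \qed

\subsection{Proof of Theorem~\ref{thm:uniform}}
This is~\eqref{eq:type II} with $X=MN$. \qed

\subsection{Proof of Theorem~\ref{thm:primes}}
Put $Z=X/p^2$. We may assume that $Z\ge16$. Proper prime powers contribute
$O(X^{1/2})$, so by partial summation it is enough to show that
\begin{equation}\label{eq:Lambda}
\sum_{n\le X'}\Lambda(n)\cK(n,a;q)\ll X(\log X)^3\Delta_q(Z)^c
\qquad(X'\le X).
\end{equation}
We apply Lemma~\ref{lem:Vaughan} with $V=Z^{1/4}$, taking $f(n)=\cK(n,a;q)$
for $n\le X'$ and $f(n)=0$ otherwise. Note that
$\Delta_q(Z^{1/2})=\Delta_q(Z)^{1/8}$.

For $v\le V^2$ we have $X/v\ge pZ^{1/2}$. By~\eqref{eq:type I}, the first two
terms in Lemma~\ref{lem:Vaughan} are $O(X(\log X)^2\Delta_q(Z)^c)$.

We split the last term according to whether $u\le X^{1/2}$ or $u>X^{1/2}$.
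In the second case $v\le X^{1/2}$. In each part, we divide the variable which
is at most $X^{1/2}$ into $O(\log X)$ ranges $(N/2,N]$ with
$V<N\le X^{1/2}$. The other variable is then at most $M=2X/N$, where
$pZ^{1/2}\le M\le q$. By the mean square bounds for $\Lambda$ and for the
divisor function, the two sequences of weights satisfy
$\|\alpha\|_2\|\beta\|_2\ll X^{1/2}(\log X)^2$. So~\eqref{eq:type II} bounds
the contribution of each range by
$$
O\left(X(\log X)^2\left(Z^{-1/8}+\Delta_q(Z)^c\right)\right).
$$
Since $Z^{-1}\le\Delta_q(Z)$, this proves~\eqref{eq:Lambda}. \qed

\end{document}
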